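\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\cZ{\mathcal{Z}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\begin{document}
\title{A linear bound for the number of solutions of the mean field equation on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of $\Delta U+e^U=\rho\delta_0$ on a flat torus are metrics of curvature $1$ with one conic singularity. With $n=\lceil\rho/8\pi\rceil$, we show that their number is at most $3n+O(\log^3n)$, uniformly over all tori and all $\rho$. Unless $\rho$ is within $1/n$ of a multiple of $8\pi$, the coefficient $3$ can be replaced by $1$, which is best possible.
\end{abstract}

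\head{1. Introduction}

This paper is concerned with the number $N$ of solutions of
\begin{equation}\label{mf}
\Delta U+e^U=\rho\,\delta_0
\end{equation}
on a flat torus $E$, where $\rho>0$. The equation occurs as a mean field limit of point vortices. It says that $\frac12e^U|dz|^2$ is a metric of curvature $1$ with a conic singularity of angle $2\pi+\rho/2$ at $0$. We put $n=\lceil\rho/8\pi\rceil$. If $\rho=8\pi n$, the solutions come in one-parameter families, and $N$ counts the families.

Eremenko \cite{E1} proved that $N$ is finite, and Tan \cite{Tan} recently proved finiteness on all compact Riemann surfaces. The argument in \cite{E1} gives no estimate, and Question~1 in \cite{E2} asks how many metrics there are. For (\ref{mf}), bounds have been available for special values of the parameters. We have $N\le1$ for $\rho\le8\pi$ \cite{LW1,LW2}, and $N\le n$ for $\rho=8\pi n-4\pi$ \cite{CLW}. Chen and Lin \cite{CL3} have just shown that $N\le n$ for $\rho=8\pi n$. Rectangular tori, for which $N=n$ was conjectured in \cite{CL1} when $\rho\notin8\pi\Z$, are treated in \cite{CL2,CZ}. We know of no earlier estimate which covers all $\rho$ and $E$.

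\stm{Theorem}{There is an absolute constant $C$ such that, for every flat torus and every $\rho>0$,
$$N\le 3n+C\log^3(2n).$$
If the distance from $\rho$ to $8\pi\Z$ is at least $1/n$, then
$$N\le n+C\log^3(2n).$$}

For $\rho\notin8\pi\Z$ the Leray--Schauder degree of (\ref{mf}) is $n$ \cite{CCL}, and $N=n$ on a generic torus when $\rho=8\pi n-4\pi$ \cite{CLW,E2}. So the order of growth in the first estimate and the leading term in the second cannot be improved.

For $\rho=8\pi$ the count can be obtained from Fatou's theorem in holomorphic dynamics \cite{BE2}, but no map to iterate is known for general $\rho$. Our argument has some resemblance to the one that Bergweiler and Eremenko \cite{BE1} used in place of Fatou's theorem for an equation of gravitational lensing: both involve a planar harmonic map, its orientation, and convexity. Our harmonic map is given by the bending angles of a projective structure on $E$. We show that it has no critical curve, and that its inverse is described by the gradient of a convex function.

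The coordinates we use are Thurston's \cite{KP}. For closed surfaces, injectivity statements related to our Proposition~1 are due to Scannell and Wolf \cite{SW} and to Dumas and Wolf \cite{DW}. The trace and flip formulas are standard \cite{FG}, Voronoi graphs of spherical surfaces were studied in \cite{MP,EMP}, and Lemma~2 is a spherical relative of a concavity theorem of Leibon \cite{Le}.

\head{2. The harmonic map $\beta$ and the surface $S$}

By the results just quoted, we may assume that $\rho>8\pi$ and $\rho\notin4\pi\Z$. Put $\theta=\pi/2+\rho/8$, and define $\epsilon$ by $\epsilon\equiv\rho/8\pmod\pi$, $|\epsilon|\le\pi/2$. The letters $C,c$ denote positive absolute constants unless otherwise stated. Formulas remain valid under cyclic permutation of the indices $1,2,3$.

We work in the plane of those $\xi\in\C^3$ for which $\xi_1+\xi_2+\xi_3=2i\theta$, and write
$$\xi_j=s_j+i\beta_j,\quad\gamma_j=\beta_j/2,\quad s_1=\lambda_3-\lambda_2,\quad p_j=e^{\lambda_j},\quad q_1=\tfrac12(p_2+p_3-p_1).$$
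The $\lambda_j$ are defined up to a common additive constant. For a tangent vector $\eta=d\xi$ put
$$Q(\eta)=\Ima(\eta_1\overline{\eta_2})=\sum d\beta_j\,d\lambda_j.$$

Let $D$ be the ideal triangle with vertices $\infty,0,1$ in the upper half of the $f$-plane. Put $f_1=f$, $f_2=1-1/f$, $f_3=1/(1-f)$ and $w_j=\log f_j-i\pi/2$. The $j$-th side of $D$ is the line where $w_j$ is real. Suppose that all $\beta_j\ge0$. Take two copies $D^\pm$ of $D$ and three strips $\Sigma_j=\{0\le\Ima w\le\beta_j\}$. Attach $\Sigma_j$ to $D^+$ by $w=w_j$ and to $D^-$ by $w=\xi_j-w_j$. The result $X(\xi)$ is a punctured torus with a projective structure, given by the charts $f$ and $e^w$. Let $\omega_j$ be the periods of the sides of $D^+$, oriented as its boundary, and put $\tau(\xi)=\omega_2/\omega_1$.

The holonomy of $X(\xi)$ is generated by the pairwise products of the half-turns $f_j\mapsto-e^{\xi_j}/f_j$. Up to sign, their traces are $x_1,x_2,x_3$, where
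\begin{equation}\label{x}
\begin{split}
x_1&=2\cosh\frac{\xi_2+\xi_3}2+e^{(\xi_2-\xi_3)/2}\\
&=\frac{p_2e^{i(\gamma_2+\gamma_3)}+p_3e^{-i(\gamma_2+\gamma_3)}+p_1e^{i(\gamma_2-\gamma_3)}}{\sqrt{p_2p_3}}.
\end{split}
\end{equation}
Direct computation gives
\begin{gather}
x_1^2+x_2^2+x_3^2-x_1x_2x_3=4\sin^2\theta,\label{cubic}\\
4\,dx_2\wedge dx_3=(x_2x_3-2x_1)\,d\xi_1\wedge d\xi_2.\label{bracket}
\end{gather}
Let $S$ be the set where all $x_j\in[-2,2]$. By (\ref{cubic}) we have $|x_j|\le2|\sin\theta|<2$ on $S$.

Let $H$ be the convex hexagon defined by $\beta_j>-\pi$ and $\beta_j+\beta_k>0$ for $j\neq k$, and let $\Omega=\{\xi:\beta\in H\}$. We call $\xi$ {\em admissible} if $\beta_j\ge0$ and $\beta_j+\beta_k\ge\pi$ for all $j\ne k$. In the maximum norm, the ball of radius $\pi$ about an admissible point lies in $\Omega$.

\stm{Proposition 1}{The function $\tau$ extends holomorphically to $\Omega$ and has no critical points there. If $\Ima\tau_0>0$, the harmonic map $\beta$ is a diffeomorphism of the curve $L=\{\tau=\tau_0\}$ onto $H$, and $Q(\eta)>0$ for every tangent vector $\eta\ne0$ of $L$. At admissible points,
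\begin{equation}\label{energy}
|\eta_j|^2\le C\bigl(1+|s_j|+\log(1+\beta_j)\bigr)^2Q(\eta).
\end{equation}}

We record two consequences. First, $\sum\lambda_j\,d\beta_j$ is closed on $L$, because $d\xi_1\wedge d\xi_2$ vanishes there. So $\lambda$ is the gradient of a strictly convex function $\Phi$ on $H$, and
\begin{equation}\label{mono}
Q(\xi-\xi')>0\quad\text{for distinct }\xi,\xi'\in L.
\end{equation}
In particular $s$ and each $\xi_j$ are injective on $L$. Second, the slopes $\eta_k/\eta_j$ of the level curves of $\tau$ are holomorphic functions on $\Omega$ with values in a half-plane, so the Schwarz lemma applies to them. For example, their moduli and imaginary parts vary only by a bounded factor within distance $2$ of an admissible point.

\stm{Proposition 2}{Given $E$, there is $\tau_0$ such that the solutions of $(\ref{mf})$ are mapped injectively into $L\cap S$. With at most three exceptions, their images are admissible.}

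Let $\cZ$ be the set of admissible points of $L\cap S$. By (\ref{x}), the numbers $\sqrt{p_j}$ satisfy the triangle inequalities on $S$. We say that $\xi\in S$ lies in the {\em first tentacle} if $p_1$ is the smallest of the $p_j$; then $|s_1|\le\log4$. Choose odd multiples $o_j$ of $\pi$ and put
$$\hat\xi_j=\xi_j-io_j,\quad t=\hat\xi_1,\quad\zeta=\tfrac12(\hat\xi_3-\hat\xi_2),\quad v=e^{-\zeta/2},\quad u=\frac{2\sinh(t/2)}v.$$
The choice is made so that $\sum\hat\xi_j=2i\epsilon$, $|\Ima t|\le\pi$ and $|\Ima\zeta|\le\pi$ at the point considered. We call $h=\Rea\zeta$ the {\em depth} of this point and $\{\beta_1=o_1\}$ its {\em line}. Up to signs, which we disregard,
\begin{equation}\label{uv}
x_2=e^{-t/4}\bigl(e^{i\epsilon/2}u+e^{-i\epsilon/2}v\bigr),\qquad
x_3=e^{t/4}\bigl(e^{i\epsilon/2}v-e^{-i\epsilon/2}u\bigr).
\end{equation}
Hence points of $S$ of large depth satisfy
\begin{equation}\label{deep}
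t=O(v),\qquad|u|\le2+O(v).
\end{equation}
The slope $\mu=d\zeta/dt$ of $L$ has $\Ima\mu>0$. Since $Q(\eta)\le|\eta_1||\eta_j|$ for $j=2,3$, inequality (\ref{energy}) gives on $\cZ$
\begin{equation}\label{mu}
|\mu|\le C\bigl(1+h+\log(1+\min(\beta_2,\beta_3))\bigr)^2.
\end{equation}
A point of $\cZ$ is called {\em regular} if $|v|(1+|\mu|)\le c_0$.

\stm{Proposition 3}{If the absolute constant $c_0$ is small enough, then at most three regular points have the same line, and at most one of them satisfies $|v|\le c_0|\epsilon|$.}

\stm{Proposition 4}{There are absolute constants $r\in(0,1)$ and $K$ such that a ball of radius $r$ centered in $\cZ$ contains at most $K$ points of $\cZ$.}

Let us deduce the Theorem. Put $R=C_0+6\log n$, with $C_0$ a large absolute constant.

Among the points of $\cZ$ of depth at most $R$ choose a maximal $r$-separated set. The balls of radius $r/2$ about its points are disjoint, and each meets the complex curve $L$ in area at least $cr^2$. The Jacobian of $s$ on $L$ is comparable to $Q(\eta)/|\eta|^2$, which is at least $c/R^2$ in these balls by (\ref{energy}). The images under $s$ are disjoint and lie in the set where $\min|s_j|\le C$ and $|s|\le CR$, which has area $O(R)$. So there are $O(R^3)$ balls, and by Proposition~4 there are $O(R^3)$ points of depth at most $R$.

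The points of depth greater than $R$ are regular by (\ref{mu}). They satisfy $|v|\le c_0|\epsilon|$ if the distance $8|\epsilon|$ from $\rho$ to $8\pi\Z$ is at least $1/n$. By Proposition~3 it remains to show that they have at most $n+O(1)$ different lines.

In each tentacle containing such points choose one, $\xi^{(j)}$, for which $o_j$ is largest. Among these let $\xi^*$ minimize $\Phi$. At $\xi^{(1)}$ we may take $\lambda=(-h,-s_1/2,s_1/2)$, and $s_1=O(n^{-3})$ by (\ref{deep}). Convexity gives
$$0\ge\Phi(\beta^*)-\Phi(\beta^{(1)})\ge h\bigl(\beta_1^{(1)}-\beta_1^*\bigr)-O(1).$$
Thus $\beta_j^{(j)}\le\beta_j^*+O(1)$ for each $j$ that occurs, and these $\beta_j^{(j)}$ add up to at most $2\theta+O(1)=2\pi n+O(1)$. The lines of one tentacle have $o_j>0$ and are spaced $2\pi$ apart. So there are at most $n+O(1)$ lines in all, and the Theorem follows.

\head{3. The shape of $S$}

Put $y_j=\tan\gamma_j$ and $\sigma(y)=y_1y_2+y_2y_3+y_3y_1$. By (\ref{x}), the trace $x_1$ is real if and only if
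\begin{equation}\label{real}
q_3\sin\gamma_2\cos\gamma_3=q_2\cos\gamma_2\sin\gamma_3.
\end{equation}
So all traces are real when the vectors $(q_j\cos\gamma_j,\sin\gamma_j)$ are pairwise proportional. At most one $q_j$ vanishes, and $\sin\theta\cos\theta\ne0$. Hence there are two possibilities. Either all $y_j$ are finite and $q$ is proportional to $y$, or, after relabeling, $\cos\gamma_2=\cos\gamma_3=0$ and $q_1=0$. Points of the second sort will be called {\em corners}. At points of the first sort,
$$x_1^2=4\sin^2\theta\,\frac{1+y_1^2}{\sigma(y)+y_1^2},\qquad\sigma(y)-1=-\frac{\cos\theta}{\cos\gamma_1\cos\gamma_2\cos\gamma_3},$$
so they belong to $S$ exactly when $\sigma(y)>1$. This inequality implies that the sums $y_j+y_k$ have a common sign, so every such $\gamma$ comes from a unique point of $S$.

The lines $\cos\gamma_j=0$ cut the $\beta$-plane into triangles and hexagons. For $A_j\in(0,\pi)$ the sign of $\sigma(\cot A)-1$ is that of $\sin\sum A_j$. It follows that $\sigma(y)>1$ exactly in the triangles. These are, for $k\in\Z^3$,
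\begin{align*}
T_k&=\{\beta_j<(2k_j+1)\pi\text{ for all }j\},&\textstyle\sum k_j&=n-1,\\
T'_k&=\{\beta_j>(2k_j+1)\pi\text{ for all }j\},&\textstyle\sum k_j&=n-2.
\end{align*}

\stm{Lemma 1}{The part of $S$ where all $\beta_j>0$ is connected, and it is dense in the part where all $\beta_j\ge0$.}

{\em Proof.} The triangle $T'_k$ shares its vertices with the three triangles $T_{k+e_j}$. Along a segment through a common vertex the ratios $p_1:p_2:p_3$ have the same limit from both sides, so the segment lifts to a path in $S$. Every corner lies on such a path.

The triangles $T_k$ meeting the region $\beta>0$ have all $k_j\ge0$. They are linked to one another by the $T'_k$ with all $k_j\ge0$, whose closures lie in the region. Any other $T'_k$ meeting the region has exactly one negative index $k_j=-1$, and its common vertex with $T_{k+e_j}$ lies in the region. This proves connectedness. No vertex has a zero coordinate, which gives density.

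\medskip
A point of $S$ is called {\em acute} if $0\le y_j<\infty$ for all $j$. The acute points of a triangle $T_k$ lie over a convex subset of it, and there are none over $T'_k$.

\stm{Lemma 2}{At an acute point, $Q$ is negative definite on the tangent plane of $S$. A point of $S$ is acute in each of the following cases:

$(a)$ $\tan\theta<0$ and $y_1=0$;

$(b)$ $0<\tan\theta<y_1<\infty$;

$(c)$ $\gamma_2,\gamma_3\ge0$ and $\gamma_2+\gamma_3<\pi/2$.}

{\em Proof.} The $p_j$ are proportional to $|\sin(\theta-\gamma_j)\cos\gamma_j|$. Hence
$$Q=-2\sum\left(a_j+\frac1{y_{j+1}+y_{j+2}}\right)d\gamma_j^2,\qquad a_1=y_1-\frac{y_2y_3}{y_2+y_3}.$$
We have $a_j+a_k\ge0$ for $j\ne k$, and
$$\sigma(a)=\frac{2\sigma(y)\,y_1y_2y_3}{(y_1+y_2)(y_2+y_3)(y_3+y_1)}\ge0.$$
So $\sum a_jd\gamma_j^2\ge0$ when $\sum d\gamma_j=0$, which proves the first statement.

None of the three cases occurs at a corner, so $\sigma(y)>1$. In cases (a) and (b),
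$$\frac{y_2+y_3}{1-y_2y_3}=\tan(\theta-\gamma_1)<0.$$
If $y_2+y_3<0$, then $y_2y_3<1$ and $\sigma(y)<1$. Thus $y_2+y_3>0$ and $y_2y_3>1$. In case (c) we have $y_1(y_2+y_3)>1-y_2y_3>0$.

\head{4. Proof of Propositions 1 and 2}

{\em Proof of Proposition 1.} We begin with the case where all $\beta_j>0$. The hyperbolic metrics of $D^\pm$ and the metrics $|dw|$ of the strips form a conformal $C^1$ metric $\varrho$. Since $\sum s_j=0$, horocyclic arcs in the triangles and vertical segments in the strips close up around the end of $X(\xi)$. So the end is bi-Lipschitz equivalent to a flat half-cylinder. It is therefore a puncture, and the flat coordinate $z$ of the torus converges exponentially along it.

The chart $w$ of $\Sigma_j$ extends to a slightly wider strip embedded in $X(\xi)$. There $dz^2=g_j(w)\,dw^2$, where $g_j$ decays exponentially at both ends. The involution exchanging $D^\pm$ is $z\mapsto-z$, so $g_j(\xi_j-w)=g_j(w)$. Put $I_j=\int_\R g_j\,dw$. A change of $\xi$ is realized by real affine maps of the strips, whose Beltrami coefficients depend holomorphically on $\xi$. Hence $\tau$ is holomorphic, and by Rauch's variational formula $d\tau$ is a nonzero multiple of $\sum I_j\,d\xi_j$.

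Let $P$ be the union of $D^+$ and the lower halves $0\le\Ima w\le\beta_j/2$ of the strips. Consider holomorphic vector fields $V$ on $P$ whose third derivative in projective charts is $dz^2$. In the chart $w_j$ this means $V_j'''-V_j'=g_j$. Each solution has a finite value at each vertex of $D^+$, and we add a quadratic vector field to make these three values zero. Then $V_j$ converges exponentially at both ends of $\Sigma_j$. Put $c_j=V_j(+\infty)$. Since $f_{j+1}=1-1/f_j$, we have $V_j(-\infty)=-c_{j+1}$, and so $I_j=-(c_j+c_{j+1})$.

The function $V_j'$ is the only bounded solution of $Y''-Y=g_j$. Hence it is even about $\xi_j/2$, and
$$2V_j(\xi_j/2)=c_j-c_{j+1}=:\eta_j.$$
Note that $\sum\eta_j=\sum I_j\eta_j=0$.

The divergence $\varphi=\varrho^{-2}(\varrho^2V)_z$ is continuous on $P$. We have $\varphi_{\bar z}=\frac12\varrho^2V$ in $D^+$ and $\varphi_{\bar z}=0$ in the strips. Apply Stokes' theorem to the form $\varrho^2V\overline\varphi\,d\bar z$ on $P$. The ends contribute nothing. The $j$-th middle line is traversed from right to left, and by symmetry it contributes $-\frac12\eta_j\overline{(c_j+c_{j+1})}$. We obtain
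\begin{equation}\label{bochner}
Q(\eta)=\sum\Ima(c_j\overline{c_{j+1}})=2\iint_P\varrho^2|\varphi|^2+\iint_{D^+}\varrho^4|V|^2>0.
\end{equation}
In particular the $I_j$ are not all equal. So $d\tau\ne0$, and $\eta$ spans its kernel.

Suppose that all $\beta_j\ge1$. By (\ref{bochner}), the $L^2$ norm of $V_j'$ on the union of $\Sigma_j$ and the disc $|w|<1/2$ is $O(\sqrt Q)$, and so is $V_j(0)$. Therefore $|V_j'(w)|$ is at most $C\sqrt Q$ divided by the distance from $w$ to the boundary of this union. Integration from $0$ to $i\beta_j/2$ and on to $\xi_j/2$ gives (\ref{energy}). Every admissible point is within distance $1$ of an admissible point with all $\beta_j\ge1$. Since $Q(\eta)/|\eta_j|^2$ is the modulus of the imaginary part of a slope, (\ref{energy}) will follow in general once $\tau$ is extended to $\Omega$.

We now construct the extension. If $\beta_1,\beta_2>0$, then $\tau$ is continuous up to $\beta_3=0$, because a change of $\xi_3$ can be realized by an affine map of the wider strip. When $\beta_3=0$, the two triangles form an ideal quadrilateral. Changing its diagonal shows that $X(\xi)=X(F(\xi))$, where
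$$F(\xi)=\bigl(\xi_2+2\log(1+e^{\xi_3}),\ \xi_1-2\log(1+e^{-\xi_3}),\ -\xi_3\bigr).$$
Thus $\tau=M\circ\tau\circ F$ there, with a fixed modular transformation $M$. We also have $x\circ F=(x_2,x_1,x_1x_2-x_3)$, so $F$ maps $S$ into $S$.

We use $\tau=M\circ\tau\circ F$ as a definition for $\beta_3<0$, and similarly for the other indices. Under $F$ each of $\beta_1,\beta_2$ decreases by at most $2|\beta_3|$. So the smallest sum $b$ of two $\beta_j$ does not decrease, and a negative coordinate of $F(\xi)$ is at least $\beta_3+b$. The recursion therefore stays in $\Omega$ and stops after a locally bounded number of steps. By Morera's theorem it defines a holomorphic function. Moreover, for $-\pi<\beta_3<0$,
\begin{equation}\label{flip}
Q(\eta)=Q(dF(\eta))-2|\eta_3|^2\Ima\frac{e^{\xi_3}}{1+e^{\xi_3}}\ge Q(dF(\eta)).
\end{equation}
So $Q>0$ on $\ker d\tau$ away from the walls $\beta_j=0$ and their preimages. The slopes omit a half-plane, so they extend across the walls, and $Q>0$ persists by the open mapping theorem. The critical set of $\tau$ is a union of leaves of the resulting foliation. No leaf lies in a wall, since $d\xi_j\ne0$ on leaves. So there are no critical points.

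As $\ker d\tau$ contains no real vector, the map $s\mapsto\tau(s+i\beta)$ is a local diffeomorphism for each $\beta\in H$. It remains to show that it is proper, for then it is a diffeomorphism onto the upper half-plane. Using $F$, it suffices to show that $s$ is bounded if $\beta\ge0$ is bounded and $\tau$ stays in a compact set.

Write $s_j=a_j-a_{j+1}$ with $a_1,a_2\ge0$ and, say, $a_3=0$. Let $b_j$ be the function $\log\Ima f_j$ truncated to the interval $[0,a_j]$. The form equal to $\pm d(b_1-b_2)$ on $D^\pm$ extends to a closed form on $X(\xi)$ which vanishes on vertical segments of the strips and near the puncture. Its periods along the sides are $a_1+a_2$, $-a_2$ and $-a_1$. Its Dirichlet integral is at most $2\pi+(a_1+a_2)\sum\beta_j$. On tori from a compact set, this integral is at least a constant times $(a_1+a_2)^2$. So $s$ is bounded, as required.

\medskip
{\em Proof of Proposition 2.} Consider a solution of (\ref{mf}) as a spherical metric. The distance to the conic point is less than $\pi$, and its cut locus is a graph with geodesic edges whose complement is a disc \cite[\S4]{MP}, \cite[\S2]{EMP}. So the graph has two trivalent vertices and three edges, or one vertex and two edges.

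The points of this graph are the centers of the maximal round discs of the projective structure which touch the puncture at least twice. By Thurston's canonical decomposition \cite{KP}, the hyperbolic convex hulls of the points of contact partition the punctured torus. A vertex gives an ideal triangle, or an ideal quadrilateral which we cut by a diagonal. An edge gives a lune, whose angle $\beta_j$ is the angle under which the edge is seen from the conic point. Each edge is seen twice, so $\sum\beta_j=2\theta$. The holonomy is unitary, so $\sum s_j=0$. Thus the projective structure is $X(\xi)$ with $\xi\in S$.

Conversely, let $\xi\in S$ have all $\beta_j>0$. The Gram matrix of the three half-turns has diagonal entries $1$ and off-diagonal entries $x_j/2$. Its determinant is $\cos^2\theta>0$, so it is positive definite and the holonomy is unitarizable. The resulting spherical metric has finite area, and hence a conic singularity at the puncture \cite[Proposition~4]{Br}. So the projective structure is given by an equation $Y''=(a\wp+B)Y$ with real $a$.

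We claim that this torus is not rectangular. Otherwise we may take the lattice symmetric about the real axis, with $\wp$ real and finite on a horizontal line. On this line there is a Floquet solution $Y$ with multiplier of modulus $1$. Multiplying the equation by $\overline Y$ and integrating shows that $B$ is real. So $z\mapsto\bar z$ preserves the projective structure and its canonical decomposition, and it permutes the three pairs $\pm\omega_j$. It acts trivially on the lattice modulo $2$, so it fixes each pair. This is impossible, since a reflection has only two invariant directions.

The rectangular tori form the edges of the Farey tessellation. By Lemma~1, $\tau$ maps $S\cap\{\beta>0\}$ into a single Farey triangle, and this triangle is invariant under cyclic relabeling. It is therefore the set $\Delta_0$ of those $\tau$ for which $\omega_1,\omega_2,\omega_3$ form an acute triangle. If $\xi\in S$ has $\beta\ge0$ and $\beta_3=0$, then $\tau(\xi)$ lies in both $\overline{\Delta_0}$ and $M(\overline{\Delta_0})$. This means that $\omega_1\perp\omega_2$.

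Hence, if $E$ is not rectangular, all solutions give the same periods $\pm\omega_j$. If $E$ is rectangular, the same is true after choosing the diagonals. We fix a labeling and obtain a common value $\tau_0$. The point $\xi$ determines the projective structure on $E$, which is even. It also determines the metric, since the holonomy is irreducible by (\ref{cubic}).

Finally, points with $\beta\ge0$ and $\beta_2+\beta_3<\pi$ are acute by Lemma~2(c), and they lie over $T_{(n-1,0,0)}$. Two such points satisfy $Q(\xi-\xi')<0$ by Lemma~2. By (\ref{mono}) at most one of them lies on $L$.

\head{5. Proof of Proposition 3}

For a holomorphic function $f$ we write $f^*(z)=\overline{f(\bar z)}$. Put $\kappa=\tan(\epsilon/2)$. Dividing the difference and the sum of the expressions (\ref{uv}) by $2\cos(\epsilon/2)$, we find that the functions
\begin{equation}\label{Y}
Y_1=uP_1-i\kappa vP_2,\qquad Y_2=vP_3+i\kappa uP_4
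\end{equation}
are real on $S$. Here the $P_j$ are power series in $u^2,v^2$ with real coefficients, convergent when $uv$ is small. For $v=0$ they reduce to $1$, $1+u^2/4$, $1-u^2/4$ and $1$.

Suppose that the proposition fails for a sequence of values $c_0\to0$; the symbol $o(1)$ refers to this sequence. Near a regular point, $L$ is a graph $\zeta=G(t)$ over a disc of radius $c/(1+|\mu|)$. This is much larger than $|v|$, so by (\ref{deep}) the disc contains $t=0$. Since $\xi_1$ is injective on $L$, all regular points with a given line lie on one such graph, at $|u|<3$. Let $v_0$ be the value of $v$ at $t=0$, where we normalize $|\Ima\zeta|\le\pi$. We may use $u$ as a coordinate for $|u|\le10$, and $v=v_0(1+o(1))$ there.

We claim that there are real $a,b$, not both zero, such that
\begin{equation}\label{vv}
\frac{v-v^*}{2i}=a+bu+o(|a|+|b|).
\end{equation}
If $|\Ima v_0|\ge c|v_0|$, take $a=\Ima v_0$ and $b=0$. Otherwise $\Ima G(0)\to0$ along a subsequence. Since $\Ima G'>0$, the Schwarz lemma gives, for $t=O(v_0)$,
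$$\frac{G(t)-G^*(t)}{2i}=\Ima G(0)+(1+o(1))\,t\Ima G'(0).$$
Now $v$ satisfies $v=e^{-G(t)/2}$ with $2\sinh(t/2)=uv$, and $v^*$ satisfies the same equations with $G^*$. As $|v_0G'|\to0$, subtraction gives
$$v-v^*=-\tfrac12(1+o(1))\,|v_0|\,(G-G^*)(t),\qquad t=(1+o(1))|v_0|u.$$
This proves (\ref{vv}).

Put $\delta=|a|+|b|+|\kappa|$. By (\ref{Y}) and (\ref{vv}), along a subsequence $(Y_1-Y_1^*)/\delta\to0$ and
$$\frac{Y_2-Y_2^*}{2i\delta}\to(a_0+b_0u)\left(1-\frac{u^2}4\right)+\kappa_0u,\qquad|a_0|+|b_0|+|\kappa_0|=1.$$
The limit is a nonzero polynomial of degree at most $3$. Since $Y_1=u+o(1)$, we may take $Y_1$ as the coordinate without changing this limit. The points of $S$ are then real zeros of $Y_2-Y_2^*$, and by Hurwitz's theorem there are at most three. If $|v_0|=o(|\epsilon|)$, then $a_0=b_0=0$ and there is at most one. This contradiction proves the proposition.

\head{6. Proof of Proposition 4}

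\stm{Lemma 3}{Let $f_m\to f$ be holomorphic maps from a neighborhood of $z_0$ to $\C^k$. Suppose that the number of points within distance $o(1)$ of $z_0$ at which $f_m\in\R^k$ tends to infinity.

$(a)$ The set $A=\{(z,z'):f(z)=f^*(z')\}$ contains a complex curve through $(z_0,\overline{z_0})$.

$(b)$ Suppose that $z_0$ is real, that $A$ is the diagonal near $(z_0,z_0)$, and that $(f_m-f_m^*)/(2i\delta_m)\to\phi$. Then $\phi\wedge f'\equiv0$.}

{\em Proof.} If a finite system of holomorphic equations in two variables has an isolated solution, then so do two generic linear combinations of its equations. By Rouch\'e's theorem, nearby systems then have a bounded number of solutions near this point. Applied to $f_m(z)=f_m^*(z')$, this gives (a). These equations imply
$$\frac{f_m(z)-f_m(z')}{z-z'}\wedge\frac{(f_m-f_m^*)(z')}{2i\delta_m}=0.$$
Adding the latter to the system gives (b).

\medskip
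Suppose that Proposition~4 is false. Then there are parameters $\theta_m$, curves $L_m$, and points $\xi^m\in\cZ_m$ with more than $m$ points of $\cZ_m$ within distance $1/m$. We pass to subsequences without further mention.

Assume first that $s^m$ is bounded. We translate the coordinates $\beta_j^m$ which tend to infinity by multiples of $2\pi$. This changes only the signs of the $x_j$, and we obtain $\xi^m\to\xi^0$. We keep the letters $\theta,\epsilon,S,H,\Omega$ for the limiting objects, dropping all inequalities which involve a translated coordinate.

The slopes converge locally uniformly in $\Omega$. Their limit takes values in an open half-plane, or it is a constant in $\R\cup\{\infty\}$. Let $\Lambda$ be the leaf of the limiting foliation through $\xi^0$. It is locally a limit of the $L_m$, so $Q\ge0$ on its tangents and chords. Since
$$|\eta_2-i\eta_1|^2=|\eta_1|^2+|\eta_2|^2+2Q(\eta),$$
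the curves $L_m$ and $\Lambda$ are Lipschitz graphs over the plane of $\xi_2-i\xi_1$. In particular $\Lambda$ is closed in $\Omega$. Lemma~3 applies to the restrictions of $x=(x_1,x_2,x_3)$ to these curves.

\medskip
{\em Case 1: $s^m$ is bounded and $\theta\notin\frac\pi2\Z$.} The cubic (\ref{cubic}) is smooth, so $x$ is an immersion by (\ref{bracket}). By Lemma~3(a), the germ of $x(\Lambda)$ at $x(\xi^0)$ is invariant under conjugation. Hence $\Lambda\cap S$ is an analytic arc near $\xi^0$. The same holds at every non-isolated point of $\Lambda\cap S$. So the component $\Gamma$ of $\Lambda\cap S$ through $\xi^0$ is a curve without endpoints, closed in $\Omega$. By Lemma~2 it contains no acute point.

We show that $\beta(\Gamma)$ is relatively compact in $H$. If $\tan\theta<0$, then by Lemma~2(a) no $\beta_j$ takes a value in $2\pi\Z$ on $\Gamma$. So $\beta$ is bounded and positive, and $\beta_j+\beta_k\ge\pi$ by Lemma~2(c).

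If $\tan\theta>0$, let $\theta\equiv\theta_0\pmod\pi$ with $0<\theta_0<\pi/2$. By Lemma~2(b), each $\gamma_j$ avoids $(\theta_0,\pi/2)+\pi\Z$, so it is bounded. An untranslated coordinate $\gamma_3$ also avoids $(-\pi/2,-\theta_0)$. Otherwise $F(\xi)$ would be acute, whereas $Q\ge0$ on the tangents of $F(\Lambda)$ by the construction of $\tau$. Thus $\gamma_j\ge-\theta_0$. If now $\gamma_2+\gamma_3\to0$ along $\Gamma$, then $y_1\to\tan\theta$, $y_2+y_3\to0$ and $y_2y_3\le o(1)$. This contradicts $\sigma(y)>1$.

Next we show that $s$ is bounded on $\Gamma$. Suppose that $\Gamma$ contains points of arbitrarily large depth in the first tentacle, with a fixed line. If $t$ is constant on $\Lambda$, then $t=u=0$ by (\ref{deep}). In that case the two expressions (\ref{uv}) cannot both be real, since $\epsilon\ne0$. So $\mu$ is finite.

As $o_1\ge\pi$, the domain $\Omega$ contains the product of a small disc about $t=0$ and a horizontal strip in the $\zeta$-plane of width greater than $2\pi$, with our points well inside. The Schwarz lemma gives $\mu=o(e^{h/2})$, that is, $\mu v\to0$. As in section~5, such a point then lies in a small piece of $\Lambda$ bounded by a curve on which $|u|=10$. By (\ref{deep}), $\Gamma$ cannot leave this piece, which is absurd.

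Hence $\Gamma$ is a Jordan curve. The projection of $L_m$ to the plane of $\xi_2-i\xi_1$ is simply connected. For large $m$ it contains the projection of $\Gamma$, and so also its interior. The harmonic functions $\Ima x_j$ on $L_m$ tend to $0$ on the boundary of this Jordan domain, and therefore inside. So $x$ is constant on $\Lambda$, a contradiction.

\medskip
{\em Case 2: $s^m$ is bounded and $\theta\in\frac\pi2\Z$.} Now (\ref{x}) gives
\begin{equation}\label{rat}
x_3^2=e^{\xi_1}x_2^2\ \text{ if }\sin\theta=0,\qquad x_3^2-4=-e^{\xi_1}(x_2^2-4)\ \text{ if }\cos\theta=0.
\end{equation}

Suppose that $x$ is constant on $\Lambda$. By (\ref{bracket}), its value is a singular point of the cubic. Then $\Lambda$ lies in a curve
$$1\pm e^{a\hat\xi_1}\pm e^{a(\hat\xi_1+\hat\xi_2)}=0,$$
with $a=1$ or $a=1/2$ respectively. On this curve $Q$ changes sign together with $\Ima e^{a\hat\xi_1}$. The map $\beta$ sends each half-plane of the variable $e^{a\hat\xi_1}$ homeomorphically onto a triangle $\{\beta_j>o_j\}$ or $\{\beta_j<o_j\}$, with $|2\theta-\sum o_j|=\pi/a$. The real intervals go to its vertices.

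One vertex of the triangle whose closure contains $\beta^0$ lies in $H$. Indeed, for a triangle of the first form, admissibility allows only one negative $o_j$, equal to $-\pi$, and we take the vertex where this $\beta_j$ is largest. For the second form, all $o_j\ge\pi$ and some $o_j\ge3\pi$, because $\rho>8\pi$; we take the vertex where this $\beta_j$ is smallest. So $\Lambda$ continues through a point where $Q$ changes sign. This is impossible.

Thus $x$ is not constant, and by (\ref{rat}) each $e^{\xi_j}$ is a real rational function of $x$ on $\Lambda$. On any curve in the set $A$ of Lemma~3 we therefore have $\xi(z)=\xi^*(z')+2i\beta^0$, with $\beta^0\in\pi\Z^3$. So the tangent to $\Lambda$ at $\xi^0$ is real, and the limiting slope is a real constant. Hence $\Lambda$ is a piece of a complex line with a real direction, and $x$ is real along the real line through $\xi^0$ in it.

No $q_j$ vanishes identically on a line. By (\ref{real}), either all $\sin\gamma_j^0$ or all $\cos\gamma_j^0$ vanish. The first alternative gives $\max|x_j|>2$ by (\ref{x}). So we may take $o_j=\beta_j^0$, and $\epsilon_m\to0$.

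After relabeling, $L_m$ is a graph $t=g_m(\zeta)$ with $\Ima g_m'<0$, over domains which exhaust a strip about the real axis. In the coordinate $\zeta$ the set $A$ is the diagonal. Put
$$\delta_m=|\epsilon_m|+|\Ima g_m(0)|+|\Ima g_m'(0)|.$$
By the Schwarz lemma we may assume that $\epsilon_m/\delta_m\to e$ and $(g_m-g_m^*)/(2i\delta_m)\to\psi$. Here $\psi$ is holomorphic in the strip, and $e,\psi$ are not both zero. On the real axis,
$$\Ima\hat\xi/\delta_m\to b=(\psi,\ e-\psi/2,\ e-\psi/2).$$

Regard $x$ as a function of $\hat\xi\in\C^3$. At real points, (\ref{x}) shows that the kernel of its differential is spanned by $\tilde q=(q_2q_3,q_3q_1,q_1q_2)$. By Lemma~3(b), for generic real $\zeta$ there are numbers $\alpha,\alpha'$ with
$$b+\alpha'\,d\xi/d\zeta=\alpha\tilde q.$$
Normalize $\sum\lambda_j=0$, so that $d\lambda_1/d\zeta=-2/3$. Write $\sigma=\sigma(q)$, a function of $\zeta$. Adding the coordinates gives $2e=\alpha\sigma$. The scalar product with $d\lambda/d\zeta$ gives $\psi-2e/3=\alpha\sigma'$, because $\sigma'=-\sum\tilde q_j\,d\lambda_j/d\zeta$. Hence
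$$(\psi-2e/3)\,\sigma=2e\,\sigma'\quad\text{on }\R.$$

By Heron's formula and the triangle inequalities for the $\sqrt{p_j}$, we have $\sigma\ge0$ at $\xi^0$. On the other hand $\sigma<0$ near one end of the line, where a single $p_j$ dominates. So $\sigma$ has a real zero, at which $\sigma'/\sigma$ has a pole. This forces $e=0$ and then $\psi=0$, a contradiction.

\medskip
{\em Case 3: $s^m$ is unbounded.} We may assume that $\xi^m$ lies in the first tentacle, with depth $h_m\to\infty$. Put $v_0=e^{-h_m/2}$. If $\mu v_0\to0$, all points of $\cZ_m$ near $\xi^m$ are regular and have the same line, contrary to Proposition~3. So $1/\mu=O(v_0)$, and (\ref{mu}) shows that $\min(\beta_2,\beta_3)\to\infty$.

Put $z=\zeta-h_m$. The slope $1/\mu$ is now defined for $|t|<1$ and for $z$ in discs which exhaust the plane. By the Schwarz lemma, $L_m$ is a graph
$$t=a_m+b_mz+o(|\Ima b_m|),\qquad\Ima b_m<0,$$
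locally uniformly in $z$. Here $T=|a_m|+|b_m|=O(v_0)$. We may assume that $t/T$ tends to an affine function $g\not\equiv0$, and that the points $\xi^m$ tend to $z_0$, where $|\Ima z_0|\le\pi$. Put
$$W=\frac T{v_0},\quad\kappa_1=\frac{\kappa v_0}W,\quad\kappa_2=\frac{\kappa W}{v_0},\quad\hat u=g\,e^{z/2},\quad\hat v=e^{-z/2},$$
and let $c=\lim W^2/4\ge0$. Note that $0\le\kappa_1\kappa_2\le1$, and that $\kappa_1/\kappa_2\to0$ and $\kappa_1\to0$ if $c>0$. We apply Lemma~3 to $f_m=(Y_1/W,\,Y_2/v_0)$.

If $\kappa_1$ or $\kappa_2$ is unbounded, we divide the corresponding component by it. By (\ref{Y}) the limit is then $(-i\hat v,\hat v)$ or $(\hat u,i\hat u)$. In both cases $A$ is discrete, contrary to Lemma~3(a). So $\kappa_1,\kappa_2$ converge. With the same letters for their limits, we have $c\kappa_1=0$ and
$$f=\bigl(\hat u-i\kappa_1\hat v,\ \hat v(1-c\hat u^2)+i\kappa_2\hat u\bigr).$$
If $\kappa_1\kappa_2=1$, the second component is $i\kappa_2$ times the first, and $A$ is again discrete.

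Otherwise, on a curve in $A$ we can solve for $u'=\hat u^*(z')$ and $v'=\hat v^*(z')$. If $\kappa_1=0$, then
$$u'=\hat u,\qquad v'=\hat v+\frac{2i\kappa_2\hat u}{1-c\hat u^2}.$$
If $c=0$, then
$$u'=\frac{(1+\kappa_1\kappa_2)\hat u-2i\kappa_1\hat v}{1-\kappa_1\kappa_2},\qquad v'=\frac{(1+\kappa_1\kappa_2)\hat v+2i\kappa_2\hat u}{1-\kappa_1\kappa_2}.$$
The product $u'v'=g^*(z')$ must be a polynomial in $z$. This is clear if $g$ is constant. If it is not, then $z'$ is a meromorphic function of $z$ in the plane for which $e^{-z'/2}=v'$ is meromorphic of finite order, so $z'$ is a polynomial. In view of the formulas above, $u'v'$ is a polynomial only if $\kappa_1=\kappa_2=0$. Then $v'=\hat v$ and $u'=\hat u$. Hence $z_0$ is real, $A$ is the diagonal, and $g$ is real.

We return to the sequence and put
$$\delta_m=|\kappa_1|+|\kappa_2|+(|\Ima a_m|+|\Ima b_m|)/T.$$
We may assume that $\kappa_j/\delta_m\to e_j$ and that $(t-t^*)/(2iT\delta_m)$ tends to an affine function $\psi$. Then $e_1,e_2,\psi$ are not all zero, and $ce_1=0$. By (\ref{Y}),
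$$\phi=\bigl(\psi e^{z/2}-e_1e^{-z/2},\ (e_2-2c\psi)\,g\,e^{z/2}\bigr).$$
The identity of Lemma~3(b) becomes
$$\bigl(e_2\,g\,(2g'+g)-c\,\psi g^2\bigr)e^z+\psi-e_1e^{-z}=0.$$
This implies $e_1=0$, $\psi=0$ and then $e_2=0$. This contradiction proves Proposition~4.

\head{7. Remarks}

1. Propositions 3 and 4 were proved by compactness, so we obtain no numerical value for the constant $C$ in the Theorem. We do not know whether the coefficient $3$ is optimal near multiples of $8\pi$, or whether the error term can be made bounded. The $3$ is the degree of the polynomial in section~5, and the error term comes from points of depth $O(\log n)$.

\medskip
2. Let $\rho>8\pi$ and $\rho\notin4\pi\Z$. The proof of Proposition~2 shows that the cut locus of every solution has the same homotopy classes of edges as the cut locus of a point in the flat metric of $E$. The metrics are even, so the Theorem also counts metrics on the sphere with four conic singularities, three of them of angle $\pi$.

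\medskip
3. By Lemma~2 and (\ref{mono}), each triangle $T_k$ carries at most one acute solution. The remaining work in sections 5 and 6 is needed because $Q$ is not negative definite on all of $S$.

\begin{thebibliography}{99}
\bibitem{BE1} W. Bergweiler and A. Eremenko, On the number of solutions of a transcendental equation arising in the theory of gravitational lensing, Comput. Methods Funct. Theory 10 (2010).
\bibitem{BE2} W. Bergweiler and A. Eremenko, Green's function and anti-holomorphic dynamics on a torus, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Br} R. Bryant, Surfaces of mean curvature one in hyperbolic space, Ast\'erisque 154--155 (1987).
\bibitem{CLW} C.-L. Chai, C.-S. Lin and C.-L. Wang, Mean field equations, hyperelliptic curves and modular forms: I, Camb. J. Math. 3 (2015).
\bibitem{CCL} C.-C. Chen and C.-S. Lin, Mean field equation of Liouville type with singular data: topological degree, Comm. Pure Appl. Math. 68 (2015).
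\bibitem{CL1} Z. Chen and C.-S. Lin, Sharp nonexistence results for curvature equations with four singular sources on rectangular tori, arXiv:1709.04287.
\bibitem{CL2} Z. Chen and C.-S. Lin, Exact number and non-degeneracy of critical points of multiple Green functions on rectangular tori, J. Differential Geom. 118 (2021).
\bibitem{CL3} Z. Chen and C.-S. Lin, Structure of critical points of multiple Green functions on flat torus and applications, arXiv:2610.07830.
\bibitem{CZ} Z. Chen and S. Zhang, Exact counting of spherical metrics with one conical singularity on rectangular tori, arXiv:2608.30174.
\bibitem{DW} D. Dumas and M. Wolf, Projective structures, grafting and measured laminations, Geom. Topol. 12 (2008).
\bibitem{E1} A. Eremenko, Metrics of constant positive curvature with four conic singularities on the sphere, Proc. Amer. Math. Soc. 148 (2020).
\bibitem{E2} A. Eremenko, Metrics of constant positive curvature with conic singularities. A survey, arXiv:2103.13364.
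\bibitem{EMP} A. Eremenko, G. Mondello and D. Panov, Moduli of spherical tori with one conical point, Geom. Topol. 27 (2023).
\bibitem{FG} V. Fock and A. Goncharov, Dual Teichm\"uller and lamination spaces, Handbook of Teichm\"uller Theory I, EMS, 2007.
\bibitem{KP} R. Kulkarni and U. Pinkall, A canonical metric for M\"obius structures and its applications, Math. Z. 216 (1994).
\bibitem{Le} G. Leibon, Characterizing the Delaunay decompositions of compact hyperbolic surfaces, Geom. Topol. 6 (2002).
\bibitem{LW1} C.-S. Lin and C.-L. Wang, Elliptic functions, Green functions and the mean field equations on tori, Ann. of Math. 172 (2010).
\bibitem{LW2} C.-S. Lin and C.-L. Wang, On the minimality of extra critical points of Green functions on flat tori, Int. Math. Res. Not. (2017).
\bibitem{MP} G. Mondello and D. Panov, Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components, Geom. Funct. Anal. 29 (2019).
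\bibitem{SW} K. Scannell and M. Wolf, The grafting map of Teichm\"uller space, J. Amer. Math. Soc. 15 (2002).
\bibitem{Tan} S. Tan, Finiteness of Fuchsian equations with unitarizable monodromy on compact Riemann surfaces, arXiv:2610.17116.
\end{thebibliography}
\end{document}
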